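\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=red]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\tH}{\widehat{H}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\can}{can}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\title{Frobenius Lifts in Symplectic Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rezchikov lifted the symplectic cohomology of a polarized Liouville domain to a genuine $p$-cyclotomic spectrum, and asked whether, for Weinstein domains, its Frobenius always lifts to the homotopy fixed points. Such a lift would generalize the map which sends a loop to its $p$-fold cover. We show that the answer is no, with or without $p$-completion. Fermat Milnor fibers of log general type have no lift at any prime. Connectivity does not help: for every prime we give a counterexample whose spectrum is bounded below and of finite type. For each $m\geq 3$ we give a domain whose spectrum is bounded below and has no lift at any prime of good non-ordinary reduction of the Fermat curve of degree $m$. The lift can fail even for $T^*S^2$, if one changes the polarization. Among polarized surfaces, only the disc and the standard annulus admit one.
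\end{abstract}

\section{Introduction}

Much of the Morse theory of closed geodesics rests on the fact that a loop can be traversed $p$ times. This operation carries two pieces of information. It identifies the free loop space $LQ$ with the fixed locus of the rotation action of $C_p$, and it maps $LQ$ to itself. For spaces the second follows from the first, because a fixed locus is a subspace. For spectra it does not, and the difference matters when the loop space is replaced by a Floer homotopy type.

Let $M$ be a Liouville domain whose equivariant polarization class has been trivialized. This is possible whenever $M$ has a \emph{polarization}, that is, a Lagrangian subbundle $\Lambda\subset TM$. Rezchikov \cite{R} constructs a genuine $p$-cyclotomic spectrum $X=SH^\bullet(M,\bS)$ whose homology is the symplectic cohomology of $M$, with the grading reversed. Thus $X$ is identified with its geometric fixed points $X^{\Phi C_p}$, and there is a \emph{Frobenius}
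\begin{equation}\label{eq:frobenius}
\varphi: X\simeq X^{\Phi C_p}\longrightarrow X^{tC_p}
\end{equation}
with values in the Tate construction. A \emph{Frobenius lift} is a factorization of $\varphi$, up to homotopy, through the homotopy fixed points $X^{hC_p}$. The spectrum $\Sigma^\infty_+LQ$ has one, given by the $p$-fold cover map, and this structure underlies the computation of its topological cyclic homology \cite{BHM,NS}.

The introduction of \cite{R} singles out the following question as foundational for arithmetic aspects of symplectic topology.

\medskip
\noindent\textbf{Question} (Rezchikov)\textbf{.} If $M$ is Weinstein, does $SH^\bullet(M,\bS)$ have a Frobenius lift? Does its $p$-completion?
\medskip

We answer both versions in the negative. Throughout, ``has no Frobenius lift'' means that there is none before or after $p$-completion. We require no equivariance of the lift, so the equivariant lifts of \cite{NS} are excluded as well. By \emph{data} we mean all the choices entering the construction of \cite{R}, including the trivialization. Milnor fibers of Brieskorn polynomials are regarded as Weinstein domains with periodic Reeb flow (Section \ref{sec:review}).

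\begin{theorem}\label{thm:general-type}
Let $n\geq2$ and $m\geq n+2$, and let $M$ be the Milnor fiber of $z_0^m+\dots+z_n^m$. For every prime $p$ and every choice of data, $SH^\bullet(M,\bS)$ has no Frobenius lift.
\end{theorem}

These spectra are not bounded below, and much of the theory of cyclotomic spectra assumes that they are. One might therefore hope for a positive answer under a connectivity hypothesis. This fails at every prime.

\begin{theorem}\label{thm:connective}
Let $p$ be a prime, put $A=3p+1$, and let $M$ be the Milnor fiber of
\[z_0^3+z_1^3+z_2^A+\dots+z_{A+1}^A.\]
For every choice of data, $SH^\bullet(M,\bS)$ is bounded below and of finite type, and has no Frobenius lift at $p$.
\end{theorem}

The same mechanism gives an obstruction that depends on a congruence. For $m\geq3$, let $M_m$ be the symplectic mapping torus of the automorphism
\[\tau(w_0,w_1,\dots,w_m)=(w_0,\zeta w_1,\dots,\zeta w_m),\qquad \zeta=e^{2\pi i/m},\]
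of the Milnor fiber of $w_0^m+\dots+w_m^m$. It is a Weinstein domain with a natural framing, and hence a natural polarization (Section \ref{sec:mapping-tori}).

\begin{theorem}\label{thm:arithmetic}
With this polarization, $SH^\bullet(M_m,\bS)$ is bounded below. It has no Frobenius lift at any prime $p$ with $p\nmid m$ and $p\not\equiv1\pmod m$.
\end{theorem}

\paragraph{Symplectic topology and $p$-adic geometry.}
Theorem \ref{thm:general-type} is parallel to the fact that the Frobenius of a curve of genus at least two does not lift to characteristic zero \cite{Ray}. The primes in Theorem \ref{thm:arithmetic} are exactly those at which the Fermat curve of degree $m$ has good but non-ordinary reduction \cite{Yui}; for $m=3$ they are the supersingular primes $p\equiv2\pmod3$. The arithmetic in the two situations is similar. Frobenius sends the sector labelled by $k$ to the sector labelled by $pk$, while the degree of a sector depends on the fractional part of $k/m$.

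\paragraph{String topology.}
In the first three theorems, the Conley--Zehnder index of some orbit drops under iteration. There is a further obstruction which survives when all indices increase, and which occurs already for a cotangent bundle.

\begin{theorem}\label{thm:cotangent}
Let $M\subset T^*S^2$ be the unit codisc bundle of an irrational Katok metric, and let the data come from a polarization $\Lambda$ with $w_2(\Lambda)\neq0$. Then $SH^\bullet(M,\bS)$ has no Frobenius lift at $p=2$.
\end{theorem}

For the standard polarization of $T^*Q$ one expects the cyclotomic spectrum $\Sigma^\infty_+LQ$, which does have a lift. Blakey \cite{Bl} proves the underlying equivalence of spectra in another model of the Floer homotopy type. The role of $w_2$ in the signs of symplectic cohomology was found by Kragh \cite{Kr}; see also \cite{Ab}. Theorem \ref{thm:cotangent} is modelled on the Hesselholt--Madsen identification of $\pi_0THH(R)^{C_p}$ with Witt vectors of length two \cite{HM}: the surjection $W_2(\F_2)=\Z/4\to\F_2$ does not split. A different obstruction, to the existence of a Fukaya category over the sphere spectrum, was recently found by Ward \cite{Wa}.

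\paragraph{Outline of the paper.}
All of our obstructions are visible in mod $p$ homology. Section \ref{sec:obstruction} sets them up, using the Smith--Borel localization theorem, whose Floer-theoretic form is due to Seidel \cite{Se2} and Shelukhin--Zhao \cite{SZ}. The useful observation is that the obstruction takes values in homotopy \emph{orbits}, which commute with colimits. It can therefore be computed from a single Hamiltonian of large slope, which we are free to choose. Section \ref{sec:review} states what we use from \cite{R}. Section \ref{sec:negative} proves Theorem \ref{thm:general-type} and settles the question for polarized surfaces. Section \ref{sec:drops} proves Theorems \ref{thm:connective} and \ref{thm:arithmetic}, and Section \ref{sec:cotangent} proves Theorem \ref{thm:cotangent}.

\begin{remark}
The larger goal of \cite{R}, discussed further in \cite{R2}, is to identify $SH^\bullet(M,\bS)$ with the topological Hochschild homology of a spectral wrapped Fukaya category. We neither prove nor use this. We do not decide whether $M_m$ has a lift when $p\equiv1\pmod m$. Independence of the full cyclotomic spectrum from the data is only sketched in \cite{R}, so we fix the contact form and treat all data directly.
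\end{remark}

\section{The Homological Obstruction}\label{sec:obstruction}

Fix a prime $p$, and write $G=C_p$, $\F=\F_p$ and $\Phi Y=Y^{\Phi G}$. Homology has coefficients in $\F$ unless others are indicated. For a genuine $G$-spectrum $Y$, let $H_*(Y)$ be the homology of the underlying spectrum, and put
\[H^{hG}_*(Y)=\pi_*(Y\wedge H\F)^{hG},\qquad \tH_*(Y)=\pi_*(Y\wedge H\F)^{tG}.\]
There is a forgetful map $\epsilon:H^{hG}_*(Y)\to H_*(Y)$ and an exact norm sequence
\begin{equation}\label{eq:norm}
H_d(Y_{hG})\xrightarrow{\ \mathrm{Nm}\ }H^{hG}_d(Y)\xrightarrow{\ \can\ }\tH_d(Y)\xrightarrow{\ \partial\ }H_{d-1}(Y_{hG}).
\end{equation}
The natural maps $\Phi Y\wedge H\F\to Y^{tG}\wedge H\F\to(Y\wedge H\F)^{tG}$ induce
\[\varphi_*:H_d(\Phi Y)\to\tH_d(Y).\]
These constructions are natural in the coefficient spectrum. In particular $\varphi_*$, $\can$ and $\epsilon$ commute with the Bockstein $\beta$.

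\begin{definition}
A class $x\in H_d(\Phi Y)$ is \emph{liftable} if $\varphi_*(x)$ lies in the image of $\can$, or equivalently if $\partial\varphi_*(x)=0$.
\end{definition}

Maps of $G$-spectra send liftable classes to liftable classes.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $\Phi Y\to Y^{tG}$ factors through the homotopy fixed points, before or after $p$-completion, then every class is liftable.
\item If $Y$ is finite, then $\varphi_*$ extends to an isomorphism $H_*(\Phi Y)\otimes\tH_*(\bS)\to\tH_*(Y)$. In particular $\varphi_*$ is injective.
\item If $Y=\hocolim_jY_j$, then each liftable class for $Y$ is the image of a liftable class for $Y_j$, for all large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), smash the factorization with $H\F$ and apply $Y^{hG}\wedge H\F\to(Y\wedge H\F)^{hG}$. Completion makes no difference, because $Y\to Y^\wedge_p$ is an equivalence on $\F$-homology. In (b), both sides are homology theories in $Y$, and the map is an isomorphism for $\bS$ and for $\Sigma^\infty G_+$, which generate the finite $G$-spectra. For (c), the source and the target of $\partial\varphi_*$ commute with sequential homotopy colimits.
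\end{proof}

\paragraph{An elementary example.}
Let $Y=\bS^V$ for a virtual representation $V$. Then $\tH_d(Y)=\F$ for every $d$, and $\can$ is onto exactly when $d\leq\dim V$. The generator of $H_*(\Phi Y)$ has degree $\dim V^G$. It is therefore liftable exactly when $\dim V^G\leq\dim V$. This inequality is automatic for an honest representation. For the cell attached to an iterated Hamiltonian orbit, it says that the index does not drop under iteration.

A bad cell need not obstruct a lift, since its obstruction class can be killed by other cells. The next two lemmas give conditions under which this cannot happen.

\begin{lemma}\label{lem:top}
Let $Y$ be finite, with $H_i(Y)=0$ for all $i\geq d$. Then no nonzero class of $H_d(\Phi Y)$ is liftable.
\end{lemma}
\begin{proof}
The hypothesis gives $H^{hG}_d(Y)=0$, and $\varphi_*$ is injective.
\end{proof}

\begin{lemma}\label{lem:bottom}
Let $E\to W$ be a map of $G$-spectra with $E$ finite, and let $e<d$. Suppose that
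\begin{itemize}
\item $H_*(E)$ is concentrated in degree $e$, $H_*(\Phi E)$ is concentrated in degree $d$, and these spaces have the same dimension;
\item $H_i(W)=0$ for $i<e$, $H_e(W)\neq0$, and $H_e(E)\to H_e(W)$ is onto.
\end{itemize}
Then some class in the image of $H_d(\Phi E)\to H_d(\Phi W)$ is not liftable.
\end{lemma}
\begin{proof}
We have $\tH_*(E)=\tH^{e-*}(G;H_e(E))$. The dimension of each Tate cohomology group of an $\F[G]$-module is the number of its non-free Jordan blocks. By Lemma \ref{lem:basic}(b) this number equals $\dim H_e(E)$. So $G$ acts trivially on $H_e(E)$, and hence on its quotient $P=H_e(W)$.

The bottom Postnikov map $W\wedge H\F\to\Sigma^eHP$ is Borel equivariant and $H\F$-linear. The composite
\[\tH_*(E)\to\tH_*(W)\to\tH^{e-*}(G;P)\]
is induced by a surjection of trivial modules, so it is nonzero. It is linear over $\tH_*(\bS)$. By Lemma \ref{lem:basic}(b), it is nonzero on $\varphi_*(x)$ for some $x\in H_d(\Phi E)$. But $\pi_d(\Sigma^eHP)^{hG}=0$, since $d>e$. So the image of $x$ is not liftable.
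\end{proof}

\section{Review of Spectral Symplectic Cohomology}\label{sec:review}

\subsection{Properties of the construction}

Let $M$ be a Liouville domain of dimension $2n$. A Hamiltonian $K$ is \emph{admissible} in the sense of \cite[\S6]{R} if it is linear near $\partial M$, of generic positive slope, and all of its iterates $K^{\#k}$ are nondegenerate. We always choose it generically, so that its action values are also distinct up to rotation. Let $Y(K)$ be the Spanier--Whitehead dual of the $G$-spectrum $CF_\bullet(K^{\#p},\bS)$ of \cite{R}.

We use homological conventions. The Floer differential lowers degree and action, and action increases with the period of a Reeb orbit. Reeb orbits on an ellipsoid have positive index, and a critical point of Morse index $i$ of a small Hamiltonian has index $n-i$. We write $SH_*(M)$ for the colimit of the Floer groups $HF_*(K)$ as the slope increases.

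We use the following three properties.

\begin{enumerate}
\item[(R1)] \cite[Theorems 1--3 and \S10.5]{R} The $G$-spectrum $Y(K)$ is finite. With integer or field coefficients,
\[H_*(Y(K))=HF_*(K^{\#p}),\qquad H_*(\Phi Y(K))=HF_*(K).\]
The $G$-spectrum underlying $SH^\bullet(M,\bS)$ is $X=\hocolim_jY(K_j)$. Here $K_j=H^{\#p^j}$ for an admissible $H$, and the maps induce continuation maps. The $G$-action on $X$ extends to $C_{p^k}$ for every $k$.

\item[(R2)] \cite[\S\S4.6, 4.7, 10.2]{R} The spectrum $Y=Y(K)$ is filtered by action, giving cofiber sequences $Y^{<a}\to Y\to Y^{>a}$ of finite $G$-spectra. The subquotient belonging to an action interval has one underlying cell, of dimension $|z|$, for each orbit $z$ of $K^{\#p}$ in the interval. Its geometric fixed points have one cell, of dimension $|y|$, for each orbit $y$ of $K$ whose iterate $y^p$ lies in the interval. Moreover $Y$ is the wedge of summands $Y_h$ indexed by free homotopy classes of loops.

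\item[(R3)] \cite[\S10.4]{R} If $K$ and $K'$ are admissible and have the same slope, continuation gives an equivalence of $G$-spectra $Y(K)\simeq Y(K')$.
\end{enumerate}

The degree $|z|$ is a spectral flow determined by the trivialization \cite[\S6.1]{R}. If $M$ is simply connected, it equals the Conley--Zehnder index plus a constant. The constant is the same for all $K_j$, because continuation maps preserve degree. In particular it is the same for $K$ and $K^{\#p}$. Suspension does not affect liftability, so we take it to be zero.

\begin{lemma}\label{lem:stage}
Suppose that $SH^\bullet(M,\bS)$ has a Frobenius lift, possibly after $p$-completion. Suppose also that $HF_d(K)\to SH_d(M)$ is an isomorphism for all large slopes. Then for large $j$, and every admissible $K$ with the slope of $K_j$, all classes in $H_d(\Phi Y(K))$ are liftable. The same holds within a single free homotopy class.
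\end{lemma}
\begin{proof}
Apply parts (a) and (c) of Lemma \ref{lem:basic} to a basis of the finite-dimensional space $SH_d(M)$, and then use (R3).
\end{proof}

\subsection{Polarizations and signs}

A polarization $\Lambda$ determines a preferred trivialization. Choose a compatible almost complex structure $J$ and a unitary connection preserving $\Lambda$. Let $\sigma$ be the reflection which is $1$ on $\Lambda$ and $-1$ on $J\Lambda$. For $\kappa>0$, consider the self-adjoint operators
\[L_\gamma=J\nabla_t+\kappa\sigma,\qquad \gamma\in LM,\]
on sections of $\gamma^*TM$. Since $\sigma$ anticommutes with $J\nabla_t$, we have $L_\gamma^2=(J\nabla_t)^2+\kappa^2$, so they are invertible. They are equivariant under rotation, and compatible with $p$-fold iteration if $\kappa$ is multiplied by $p$. Deforming the complex structure and the zeroth order terms joins the Hessians of the action functional to this family. By the equivariant Kuiper theorem, such a family of invertible operators can be contracted equivariantly, with a contractible space of choices. We obtain cyclotomically compatible trivializations in the sense of \cite[\S8.5]{R}, and we say that the resulting data \emph{come from $\Lambda$}. The degree is then the Conley--Zehnder index relative to $\Lambda$.

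\begin{lemma}\label{lem:signs}
Suppose that $TM$ is a trivial complex vector bundle. For any data, the signs in (R1) are the standard coherent orientations twisted by a sign local system on $LM$. If the data come from an orientable polarization $\Lambda$, the monodromy of this system along a loop of loops $f:T^2\to M$ is $(-1)^{\langle f^*w_2(\Lambda),[T^2]\rangle}$.
\end{lemma}
\begin{proof}
The standard orientation line of an orbit is the determinant line of a Cauchy--Riemann operator on the plane, asymptotic to the Hessian. The line used in \cite[\S6.1]{R} is that of an operator on the cylinder, which follows the trivialization from the Hessian to a fixed invertible operator. The plane operator and the cylinder operator can be glued at every loop $\gamma$, whether or not it is an orbit. The determinant lines of the glued operators form a line bundle on $LM$. By linear gluing, the two signs of a Floer trajectory differ by parallel transport in this bundle.

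For data coming from $\Lambda$, we may stop the cylinder at the invertible operator $L_\gamma$. On $[0,\infty)\times S^1$ with the boundary condition $\xi(0)\in J\Lambda$, integration by parts gives
\[\int_0^\infty\langle\sigma\xi,(\partial_s+L_\gamma)\xi\rangle\,ds=\kappa\|\xi\|^2+\tfrac12\|\xi(0)\|^2.\]
The same identity holds for the adjoint $-\partial_s+L_\gamma$ with boundary condition in $\Lambda$. So this boundary value problem is invertible. Gluing it on identifies our line bundle with the determinant bundle of Cauchy--Riemann operators on the disc with boundary condition $\gamma^*(J\Lambda)$. For an orientable boundary condition, its monodromy is the evaluation of $w_2$ on the boundary torus \cite[Lemma 11.7]{Se}.
\end{proof}

\subsection{Morse--Bott Hamiltonians and Brieskorn varieties}

Suppose that the Reeb flow is Morse--Bott in the free homotopy classes under consideration. A \emph{model Hamiltonian} $K$ is a small admissible perturbation of a function which is a $C^2$-small Morse function in the interior, and a convex function of the radial coordinate in a collar. We recall the standard description of its orbits \cite{CFHW,KvK}.

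The orbits of $K$, and of $K^{\#p}$, cluster near the interior critical points and near the families $N$ of closed Reeb orbits. The clusters are ordered in action by period. Orbits near $N$ have degrees between $b(N)$ and $b(N)+\dim N$, where $b(N)$ is the lower semicontinuous Conley--Zehnder index. In the spectral sequence of this filtration, $N$ contributes $H_{*-b(N)}(N)$, with coefficients in a sign local system.

If $N$ is a circle, the nearby orbits correspond to the critical points of a Morse function on it. For $K$ itself we arrange that there are exactly two, of degrees $b(N)$ and $b(N)+1$. We call the first the \emph{lower orbit}; it has the smaller action. If the $p$-fold cover of $N$ is again an isolated nondegenerate circle, the iterates of these two orbits are the only orbits of $K^{\#p}$ near it. On circles of equal period we use Morse functions with the same critical values, so that all the lower orbits precede all the upper ones.

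\paragraph{Brieskorn varieties.}
The Milnor fiber of $z_0^{a_0}+\dots+z_n^{a_n}$ is homotopy equivalent to a wedge of $n$-spheres. For $n\geq3$ it is obtained from a ball by attaching $n$-handles \cite[Theorems 6.5 and 6.6]{Mi}. Its tangent bundle is stably trivial, hence trivial for dimension reasons. The link has a contact form with Reeb flow $z_i\mapsto e^{2\pi it/a_i}z_i$. Enlarging the Milnor fiber inside its completion and rescaling, we obtain a Weinstein domain with this contact form.

The following is proved in \cite{KvK}. There is a Morse--Bott family $N_T$ of period $T$ for each positive integer $T$ divisible by at least two of the $a_i$. It is the link in the corresponding variables. With the standard signs it contributes its untwisted homology, starting in degree
\begin{equation}\label{eq:brieskorn}
b(T)=\sum_{i=0}^n\bigl(2\lceil T/a_i\rceil-1\bigr)-2T+2.
\end{equation}
This is the Robbin--Salamon index of the family minus $(\dim N_T-1)/2$.

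\section{Negative Mean Index}\label{sec:negative}

\begin{proposition}\label{prop:negative}
Let $M$ be a simply connected Liouville domain with any choice of data. Suppose that there are constants $0<c\leq C<pc$ such that every closed Reeb orbit, of period $T$, has mean index in $[-CT,-cT]$. Then for all sufficiently negative $d$, no nonzero class in $SH_d(M;\F)$ is liftable.
\end{proposition}
\begin{proof}
Let $x\in H_d(\Phi X)$ be liftable. By Lemma \ref{lem:basic}(c) and (R3), it comes from a liftable class $x'\in H_d(\Phi Y)$, where $Y=Y(K)$. Here $K$ is any admissible Hamiltonian with the slope of $K_j$, and $j$ is as large as we like. We will show that $x'=0$.

Take $K$ to be a $C^\infty$-small perturbation of a convex function of the radial coordinate which is constant outside a collar. Each orbit $z$ of $K$ or $K^{\#p}$ is close to a constant loop or to a closed Reeb orbit. Let $T(z)$ be zero or the period of that Reeb orbit, chosen so that $T(y^p)=pT(y)$. The mean index is continuous, and differs from the Conley--Zehnder index by at most $n$. Hence, with $B=n+1$,
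\begin{equation}\label{eq:pinch}
-C\,T(z)-B\leq|z|\leq-c\,T(z)+B.
\end{equation}

Put $s=(B-d)/c$. Before the perturbation, action is a strictly increasing function of period. So if $j$ is large and the perturbation is small, there is a level $a$ with the following property. Orbits of $K^{\#p}$ of action above $a$ have $T>s$, and those of action below $a$ have $T<s+1$.

By \eqref{eq:pinch}, all cells of $Y^{>a}$ have dimension less than $d$. By Lemma \ref{lem:top}, $x'$ maps to zero in $H_d(\Phi Y^{>a})$. So it comes from $H_d(\Phi Y^{<a})$. The cells of $\Phi Y^{<a}$ correspond to orbits $y$ of $K$ with $pT(y)<s+1$, and for these
\[|y|\geq-\frac{C(s+1)}p-B=\frac{C}{pc}(d-B)-\frac Cp-B.\]
Since $C/(pc)<1$, the right side exceeds $d$ when $d$ is sufficiently negative, independently of $j$. Then $H_d(\Phi Y^{<a})=0$, and $x'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general-type}]
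Put $\nu=m-n-1\geq1$. The link $\Sigma$ is a circle bundle over the Fermat hypersurface $D\subset\C P^n$, and the Reeb orbits are its fibers. A $k$-fold fiber has period $mk$ and mean index $-2\nu k$. So Proposition \ref{prop:negative} applies with $c=C$, at every prime. By Lemma \ref{lem:basic}(a), it remains to show that $SH_{-2\nu k}(M;\F)\neq0$ for all large $k$.

By \eqref{eq:brieskorn}, the $k$-th column of the Morse--Bott spectral sequence is the homology of $\Sigma$, starting in degree $-2\nu k-n+1$. By Lemma \ref{lem:signs}, the coefficients may be twisted by a sign local system pulled back from $LM$. The manifold $\Sigma$ is $(n-2)$-connected and has dimension $2n-1$. So the column is supported in the degrees
\[-2\nu k+\delta,\qquad\delta\in\{1-n,\ 0,\ 1,\ n\},\]
and has dimension at most one for $\delta=1-n$ and for $\delta=n$. Let $V_k$ be its part with $\delta=0$.

We claim that $\dim V_k\geq4$. If $n\geq3$ there is no twisting. The rank of $H_{n-1}(\Sigma;\Z)$ is the primitive middle Betti number of $D$. Since $K_D=\mathcal O(\nu)$, this is at least $2\dim H^0(D,K_D)\geq2(n+1)$. If $n=2$, the loop in $LM$ obtained by rotating a contractible loop is null-homotopic. So the local system is trivial on the fibers of $\Sigma\to D$, and descends to the curve $D$, which has genus $g\geq3$. The twisted $H_1(\Sigma)$ surjects onto the twisted $H_1(D)$, whose dimension is at least $2g-2\geq4$. This proves the claim.

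The differentials decrease $k$ and lower the degree by one. For large $k$, the constant orbits play no role in these degrees. A differential from $V_k$ to a column $k'<k$ lands in $\delta=-1-2\nu(k-k')$. This forces $\delta=1-n$ and determines $k'$. A differential into $V_k$ from a column $k''>k$ starts in $\delta=1+2\nu(k''-k)$. This forces $\delta=n$ and determines $k''$. Hence $\dim SH_{-2\nu k}(M;\F)\geq\dim V_k-2>0$.
\end{proof}

\paragraph{Surfaces.}
In dimension two the question has a complete answer.

\begin{proposition}\label{prop:surfaces}
Let $M$ be a connected Liouville surface, with data coming from a polarization. For any prime $p$, there is a Frobenius lift if and only if $M$ is a disc, or an annulus whose boundary circles have Maslov index zero.
\end{proposition}
\begin{proof}
Let $\nu_i$ be the Maslov index of the boundary circle $\gamma_i$, that is, the number of half turns of its tangent line relative to $\Lambda$. The Poincar\'e--Hopf theorem gives $\sum\nu_i=2\chi(M)$. The two orbits near $\gamma_i^k$ have degrees $k\nu_i$ and $k\nu_i+1$.

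Suppose that some $\nu_i<0$. Then $M$ is not a disc, so each $\gamma_i^k$ is the only Reeb orbit in its free homotopy class. The determinant lines defining the signs are equivariant under rotation, and the parametrizations of $\gamma_i$ form a free orbit. So the sign local system on this circle is trivial, and the Floer homology in the class of $\gamma_i$ is $\F$ in degree $\nu_i+1$, for all large slopes. The summand of $Y(K)$ in the class of $\gamma_i^p$ has cells of dimension at most $p\nu_i+1<\nu_i+1$. Lemmas \ref{lem:top} and \ref{lem:stage} exclude a lift.

If all $\nu_i\geq0$, then $M$ is one of the two surfaces in the statement, and $X$ is connective. For the disc, $SH_*(M;\Z)=0$, so $X$ is contractible. For the annulus, each free homotopy class contributes $\Z$ in degrees $0$ and $1$. Thus $\Phi X$ is a wedge of spheres of these two dimensions. A lift exists exactly when $\Phi X\to X^{tG}\to\Sigma X_{hG}$ is null. On a $0$-sphere it is null by connectivity. On a $1$-sphere it is an element of $\pi_0(X_{hG})=(\pi_0X)_G$ killed by the norm. The action on each summand $\Z$ of $\pi_0X$ extends to $C_{p^2}$, so $G$ acts trivially. The norm to $\pi_0X$ is therefore multiplication by $p$, which is injective. So the element vanishes.
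\end{proof}

\section{Index Drops under Iteration}\label{sec:drops}

An orbit of nonnegative mean index can still lose index during its first iterations. We now arrange for its $p$-th iterate to give the lowest cell, and apply Lemma \ref{lem:bottom}.

\subsection{Examples of finite type}

\begin{proof}[Proof of Theorem \ref{thm:connective}]
Here $n=A+1=3p+2$. The space $LM$ is simply connected, so by Lemma \ref{lem:signs} the signs are standard. Put
\[e=p+1,\qquad d=3p-1.\]
Then $e<d$. By \eqref{eq:brieskorn}, the Morse--Bott families are as follows.
\begin{itemize}
\item For $T=3k$ with $1\leq k\leq p$, the family consists of the $k$-fold covers of the three simple orbits in the $(z_0,z_1)$-plane. It has $b(3k)=A-2k$. In particular $b(3)=d$ and $b(3p)=e$, and $b(3k)\geq e+2$ for $k<p$.
\item For $T=A$, we have $b(A)=p+3=e+2$.
\item For $T>A$, put $l=\lceil T/A\rceil\geq2$. Then
\[b(T)=4\lceil T/3\rceil-2T+A(2l-1)\geq A\Bigl(\frac{4l}{3}-1\Bigr)>e+2.\]
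\end{itemize}
Choose the interior Morse function with critical points of index $0$ and $n$ only, so that the constant orbits have degrees $n$ and $0$. All degrees are nonnegative, and $b(T)\to\infty$. Hence $X$ is bounded below and of finite type, and Floer homology stabilizes in each degree.

Let $K$ be a model Hamiltonian of large slope, and let $Y=Y(K)$. Only the three circles of period $3p$ contribute to the spectral sequence in degrees $e$ and $e+1$, and nothing contributes in degree $e-1$. So $H_e(Y)=\F^3$.

Choose a level $a$ just below the cluster of period $3p$, and put $W=Y^{>a}$. The three orbits of least action in $W$ are the $p$-th iterates of the lower orbits of period $3$. Let $E\to W$ be the piece of the action filtration which they span. By (R2), $E$ has three cells of dimension $e$, and $\Phi E$ has three cells of dimension $d$. All other cells of $W$ have dimension greater than $e$. So $H_i(W)=0$ for $i<e$, and $H_e(E)\to H_e(W)$ is onto. Since $Y^{<a}$ has no cell of dimension $e$, the map $H_e(Y)\to H_e(W)$ is injective, and $H_e(W)\neq0$. By Lemma \ref{lem:bottom}, some class in $H_d(\Phi W)$ is not liftable.

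The cells of $\Phi Y^{<a}$ come from the constant orbits alone, because there is no Reeb orbit of period less than $3$. As $d-1\notin\{0,n\}$, we have $H_{d-1}(\Phi Y^{<a})=0$. So $H_d(\Phi Y)\to H_d(\Phi W)$ is onto, and some class in $H_d(\Phi Y)$ is not liftable. By Lemma \ref{lem:stage}, there is no Frobenius lift.
\end{proof}

\subsection{Mapping tori}\label{sec:mapping-tori}

Let $F$ be the Milnor fiber of $f=w_0^m+\dots+w_m^m$. By equivariant Gray stability, we may choose its Liouville form $\lambda_F$ to be $\tau$-invariant, and scale it so that the Reeb flow is $w\mapsto e^{2\pi it}w$. The automorphism $\tau$ has $m$ fixed points, which lie on the $w_0$-axis. The quotient
\[(\widehat F\times\R_q\times\R_\eta)\big/\bigl((w,q+1,\eta)\sim(\tau^{-1}w,q,\eta)\bigr),\qquad\lambda=\lambda_F+\eta\,dq,\]
is a free finite quotient of $\widehat F\times T^*S^1$. After a small perturbation near its skeleton, it is a Weinstein manifold. Its free homotopy classes of loops are labelled by the winding number in $q$.

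Let $r\leq1$ be the radial coordinate of $F$. Choose a function $g:F\to[0,1]$ which equals $1$ outside the collar $\frac12<r\leq1$. On the collar let it be a function of $r$ with $g',g''<0$, equal to $\sqrt{1-r}$ near $r=1$, and smooth across $r=\frac12$. We set
\[M_m=\{w\in F,\ |\eta|\leq g(w)\}.\]
Its boundary is smooth and transverse to the Liouville field.

Trivializing the normal line of $F$ by $df$ gives a $\tau$-equivariant isomorphism $TF\oplus\C\cong\C^{m+1}$. So $TM_m$ is isomorphic to the flat bundle with fiber $\C^{m+1}$ and holonomy $\tau^{-1}$. Since $\det\tau=\zeta^m=1$, a path in $SU(m+1)$ trivializes this bundle. This is the framing in Theorem \ref{thm:arithmetic}. By Lemma \ref{lem:signs}, its polarization gives the standard signs.

\paragraph{Reeb orbits.}
On the hypersurface $\eta=g$, the Reeb field is a positive multiple of $\partial_q-g'(r)R$, where $R$ is the Reeb field of $\partial F$. Let $\ell>0$ be prime to $m$, and let $\theta\in(0,1)$ be the fractional part of $\ell/m$. There are two kinds of closed orbits with winding number $\ell$.

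\begin{enumerate}[(i)]
\item Over the fixed points of $\tau$ there are $m$ nondegenerate circles, of period $\ell$. The linearized return map is a rotation through $-\theta$ turns in each of $m$ complex directions. This path of rotations has index $-m$. Its determinant makes $-m\theta$ turns, so passing to our framing adds $2m\theta$. These circles therefore have
\begin{equation}\label{eq:fixed-index}
b=2m\theta-m.
\end{equation}
The parity does not depend on $\ell$, so they are good orbits and contribute untwisted homology.

\item Over the collar, an orbit closes up when $e^{2\pi iT}w=\tau^\ell w$, where $T=\ell|g'(r)|$. The $w_0$-axis misses the link. So this means that $w_0=0$ and $T=\theta+j$ for an integer $j\geq0$. For each $j$ we get a connected Morse--Bott family, whose period $\ell(g-rg')$ is greater than $\ell$. A rotation of $\C$ through $t$ turns has lower index $2\lceil t\rceil-1$. Thus
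\begin{equation}\label{eq:collar-index}
b=(2\lceil T\rceil-1)+m(2\lceil T-\theta\rceil-1)+2m\theta-(2mT-1)+1=3-m+2j.
\end{equation}
The first two terms come from the ambient rotation, the third from the framing, and the fourth from the normal line. The last comes from the convex shear in the radial direction, exactly as in \eqref{eq:brieskorn}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:arithmetic}]
The same calculation gives the mean indices in every free homotopy class. An orbit over the region $g=1$ has mean index zero. An orbit which follows $R$ for time $T$ has mean index $2(m+1)T-2mT=2T>0$. The degrees of the orbits of radial Hamiltonians, and of their small perturbations, are therefore bounded below independently of the slope. By (R1) and (R3), $X$ is bounded below.

Let $k$ be the inverse of $p$ modulo $m$, with $0<k<m$. Since $p\not\equiv1$, we have $k\geq2$. By \eqref{eq:fixed-index}, the circles of kind (i) with winding numbers $k$ and $pk$ begin in the degrees
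\[d=2k-m\qquad\text{and}\qquad e=2-m<d,\]
respectively.

Let $K$ be a model Hamiltonian of large slope, and let $W$ be the summand of $Y(K)$ with winding number $pk$. Its $m$ orbits of least action are the $p$-th iterates of the lower orbits of kind (i) with winding number $k$. Let $E\to W$ be the piece which they span. Then $E$ has $m$ cells of dimension $e$, and $\Phi E$ has $m$ cells of dimension $d$. By \eqref{eq:collar-index}, all other cells of $W$ have dimension greater than $e$.

In the Morse--Bott spectral sequence for $H_*(W)$, the circles of kind (i) contribute $\F^m$ in degree $e$. By \eqref{eq:collar-index}, the only other contribution in degree at most $e+1$ is the zeroth homology of the connected family $j=0$. Hence $\dim H_e(W)\geq m-1>0$.

By Lemma \ref{lem:bottom}, some class in $H_d(\Phi W)$ is not liftable. This group is the part of $HF_d(K)$ with winding number $k$. By \eqref{eq:collar-index}, it stabilizes as the slope grows. Lemma \ref{lem:stage} excludes a Frobenius lift.
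\end{proof}

\section{Cotangent Bundles}\label{sec:cotangent}

In this section $p=2$. The tangent bundle of $T^*S^2$ is trivial. If $\mathcal L$ is a complex line bundle of degree one on $S^2$, then $\mathcal L_\R\otimes\C\cong\mathcal L\oplus\overline{\mathcal L}$ is trivial as well. So polarizations with $w_2\neq0$ exist. They are orientable, since $S^2$ is simply connected.

For a closed spin manifold $Q$, Viterbo's theorem identifies the symplectic homology of $T^*Q$, twisted by any local system on the loop space, with the homology of $LQ$ in that local system; see \cite{Ab} and \cite[Theorem K]{BDHO}. By Lemma \ref{lem:signs}, our local system is nontrivial along a torus of degree one. Hence
\begin{equation}\label{eq:bottom}
H_0(\Phi X;\Z)=\Z/2.
\end{equation}
Modulo $2$ there is no twisting. So $H_i(X)=H_i(LS^2)$, which has dimension $1,1,2$ for $i=0,1,2$ \cite{Zi1}.

A Katok metric with irrational parameter $0<\alpha<1$ has two prime closed geodesics, of lengths $2\pi/(1\pm\alpha)$. Their $k$-th iterates are nondegenerate, of index $2\lfloor k/(1\pm\alpha)\rfloor+1$ \cite{Zi2}. Thus the shortest one, $\gamma$, has index $1$, and every other closed Reeb orbit has index at least $3$.

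Let $K$ be a model Hamiltonian whose interior Morse function has two critical points, of degrees $0$ and $2$. The spectrum $Y=Y(K)$ has an action filtration
\[E\to Y^0\to Y^1\to Y.\]
Here $E$ is the constant orbit of degree $0$, and $Y^0$ consists of both constant orbits. The quotient $Z=Y^1/Y^0$ consists of the orbits near $\gamma$, so it has equally many cells of dimension $1$ and of dimension $2$. Since $\gamma$ is simple, $\Phi Z$ is contractible. The cells of $Y/Y^1$ have dimension at least $3$.

The groups $H_i(Y)$ depend only on the slope. Computing them with a Hamiltonian which has two orbits for each Reeb orbit, we see that their dimensions are at most $1,1,2$ for $i=0,1,2$. The colimit has exactly these dimensions. So equality holds for large slope, which we now assume.

\begin{lemma}\label{lem:no-extension}
The map $\epsilon:H_1^{hG}(Y)\to H_1(Y)$ is zero.
\end{lemma}
\begin{proof}
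Let $Q=Y/Y^0$. We have $H_1(Y^0)=0$, and $H_0(Y^0)\to H_0(Y)$ is an isomorphism. So
\[\F=H_1(Y)\cong H_1(Q)\cong H_1(Z).\]
Since $Z$ has Euler characteristic zero, $H_2(Z)=\F$. This group surjects onto $H_2(Q)$. The latter is nonzero, because $H_2(Y^0)=\F$ while $H_2(Y)=\F^2$. Therefore the composite
\[Z\wedge H\F\to Q\wedge H\F\to\tau_{\leq2}(Q\wedge H\F)\]
is an equivalence of spectra with $G$-action. We obtain a map $H_1^{hG}(Y)\to H_1^{hG}(Z)$ covering the isomorphism $H_1(Y)\cong H_1(Z)$. It suffices to show that $\epsilon$ vanishes on $H_1^{hG}(Z)$.

By Lemma \ref{lem:basic}(b), $\tH_*(Z)=0$. By \eqref{eq:norm}, every element of $H_1^{hG}(Z)$ is the norm of an element of $H_1(Z_{hG})=H_1(Z)_G$. The map $\epsilon\circ\mathrm{Nm}$ is $1+g$, where $g$ generates $G$. It is zero on the one-dimensional space $H_1(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cotangent}]
By \eqref{eq:bottom}, some class in $H_1(\Phi X)$ has nonzero Bockstein. Suppose that it is liftable. By Lemma \ref{lem:basic}(c) and (R3), for a suitable large slope there are classes
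\[x\in H_1(\Phi Y),\qquad\tilde x\in H^{hG}_1(Y),\qquad\text{with}\quad\can(\tilde x)=\varphi_*(x),\quad\beta x\neq0.\]
The spectrum $\Phi Y$ has a single cell of dimension zero. So $\beta x$ is the image $y$ of the generator of $H_0(\Phi E)$.

For the single cell $E$, both $\can$ and $\epsilon$ are isomorphisms in degree zero. Hence there is a class $\tilde y\in H_0^{hG}(Y)$ with $\can(\tilde y)=\varphi_*(y)$ and $\epsilon(\tilde y)\neq0$. We also have
\[\can(\beta\tilde x)=\varphi_*(\beta x)=\varphi_*(y).\]
So $\beta\tilde x-\tilde y$ is the norm of an element of $H_0(Y_{hG})=H_0(Y)_G$. As above, $\epsilon\circ\mathrm{Nm}=1+g$ vanishes on this one-dimensional space. Therefore
\[\beta\,\epsilon(\tilde x)=\epsilon(\beta\tilde x)=\epsilon(\tilde y)\neq0.\]
This contradicts Lemma \ref{lem:no-extension}. So the class is not liftable, and Lemma \ref{lem:basic}(a) completes the proof.
\end{proof}

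\begin{thebibliography}{99}
\bibitem{Ab} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, arXiv:1312.3354.
\bibitem{BDHO} J.-F. Barraud, M. Damian, V. Humili\`ere, A. Oancea, \emph{Floer homology with DG coefficients. Applications to cotangent bundles}, arXiv:2404.07953.
\bibitem{Bl} K. Blakey, \emph{Spectral Viterbo isomorphism: complex-oriented versus framed}, arXiv:2608.20289.
\bibitem{BHM} M. B\"okstedt, W. C. Hsiang, I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).
\bibitem{CFHW} K. Cieliebak, A. Floer, H. Hofer, K. Wysocki, \emph{Applications of symplectic homology II: Stability of the action spectrum}, Math. Z. 223 (1996).
\bibitem{HM} L. Hesselholt, I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).
\bibitem{Kr} T. Kragh, \emph{The Viterbo transfer as a map of spectra}, J. Symplectic Geom. 16 (2018).
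\bibitem{KvK} M. Kwon, O. van Koert, \emph{Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. 48 (2016).
\bibitem{Mi} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton, 1968.
\bibitem{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem{Ray} M. Raynaud, \emph{Around the Mordell conjecture for function fields and a conjecture of Serge Lang}, Lecture Notes in Math. 1016, Springer, 1983.
\bibitem{R} S. Rezchikov, \emph{Cyclotomic structures in symplectic topology}, arXiv:2405.18370.
\bibitem{R2} S. Rezchikov, \emph{Noncommutative Cartier formulae}, arXiv:2607.05360.
\bibitem{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.
\bibitem{Se2} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. 25 (2015).
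\bibitem{SZ} E. Shelukhin, J. Zhao, \emph{The $\Z/(p)$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. 19 (2021).
\bibitem{Wa} A. Ward, \emph{A Weinstein manifold without any spherical Fukaya category}, arXiv:2611.24930.
\bibitem{Yui} N. Yui, \emph{On the Jacobian variety of the Fermat curve}, J. Algebra 65 (1980).
\bibitem{Zi1} W. Ziller, \emph{The free loop space of globally symmetric spaces}, Invent. Math. 41 (1977).
\bibitem{Zi2} W. Ziller, \emph{Geometry of the Katok examples}, Ergodic Theory Dynam. Systems 3 (1983).
\end{thebibliography}

\end{document}
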